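\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cav}{\mathscr C}
\newcommand{\sys}{\mathscr S}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Viscosity-Independent Damping of the Wobble of a Rigid Body with a Liquid-Filled Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
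A free rigid body whose cavity is filled with a viscous liquid ends up in a permanent rotation, as Zhukovskii conjectured. The time this takes is expected to diverge as the viscosity $\nu$ tends to zero. We prove that, near the stable rotation, the wobble of a generic body is instead damped in a time independent of $\nu$. We consider systems with no free oscillation faster than twice the rate of spin, a condition for which we give an explicit sufficient inequality. For each $\eps>0$, an open dense set of such systems has the following property. For every weak solution whose viscosity and excess energy are below a fixed threshold, $\nu=0$ included, the mean square wobble over any time interval longer than a fixed $T$ is at most $\eps$ times the initial excess energy. Ellipsoidal cavities, on which the classical theory rests, fail this property for small $\eps$. We also show that, on an open set of systems and for small initial wobble, the relaxation time measured numerically by Galdi, Mazzone and Zunino stays bounded as $\nu\to0$.
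\end{abstract}

\section{Introduction}

Let $\sys$ consist of a rigid body with a cavity $\cav$ and of a Navier--Stokes liquid that fills $\cav$, and let no external force act on it. In 1885 Zhukovskii \cite{Zh} asserted that every motion of $\sys$ about its center of mass tends to a permanent rotation. This was established for Leray--Hopf solutions of arbitrary energy in the work of Galdi, Mazzone and Zunino \cite{GMZ} and Disser \cite{Di}; see \cite{DGMZ}. Galdi \cite{Ga} and Mazzone, Pr\"uss and Simonett \cite{MPS} completed the picture and showed that the convergence is exponential. In all these results the rate depends on the kinematic viscosity $\nu$.

For a planet or a spacecraft, $\nu$ is extremely small on the scale of the motion, and the question is how long the wobble lasts as $\nu\to0$. In \cite[\S9.1]{GMZ} the authors computed the first time $t_c$ at which the distance of the angular velocity from its limit drops below one tenth of its initial value. They found $t_c\sim\nu^{-0.3}$. Boundary layer theory predicts the time scale $\nu^{-1/2}$ \cite{Ch,Gr}. An ideal liquid in an ellipsoidal cavity lets the body wobble forever \cite{Ho,Po}. All this suggests that the damping is the work of viscosity and disappears with it.

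The main objective of this paper is to show that, near the stable rotation, this is \emph{false for a generic system}.

Let $C$ be the largest central moment of inertia of $\sys$. Choose the unit of time so that the angular momentum $M$ has magnitude $C$. The stable rotation then has angular speed $1$ and energy $C/2$. Write the initial energy as $(C+a^2)/2$, and measure the wobble by
\begin{equation}\label{d}
d(t)^2:=\frac{|M(t)\times\omega(t)|^2}{C^2}+\max_{0\le\tau\le1}|\omega(t+\tau)-\omega(t)|^2 ,
\end{equation}
where $\omega$ is the angular velocity of the body. Thus $d\equiv0$ means that the body rotates uniformly about the direction of the angular momentum. With an empty cavity, $d$ stays of order $a$ forever. We prove in Theorem \ref{main} that, given $\eps>0$, for an open dense set of systems in a class $\mathfrak S$ there are $T,\delta>0$ such that
\begin{equation}\label{damp}
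\frac1{T'}\int_t^{t+T'}d(s)^2\,ds\le\eps\,a^2\qquad\text{for all }t\ge0,\ T'\ge T,
\end{equation}
for \emph{every} weak solution with $a\le\delta$ and $0\le\nu\le\delta$. No relation between $a$ and $\nu$ is required. The Reynolds number $a/\nu$ is therefore arbitrary, and the solution need be neither regular nor unique. The estimate holds on all later time intervals, long after the linearized equations have ceased to describe the flow.

The class $\mathfrak S$ consists of the systems whose inviscid frequencies do not exceed twice the rate of spin, and remain so under perturbation. It contains every system satisfying the inequality \eqref{light} below. Generically this restriction is also necessary, since \eqref{damp} fails for small $\eps$ when there is a faster frequency. It fails as well for every ellipsoidal cavity, so the exactly solvable case is exceptional. In Theorem \ref{tc} we deduce that $t_c$ itself stays bounded as $\nu\to0$, for small initial wobble, on an open set of systems. Its closure contains systems with a spherical cavity.

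The scope of the result should be stated clearly. It concerns small excess energy, with a threshold independent of $\nu$, so it does not cover the large-amplitude runs of \cite{GMZ}. It bounds time averages, and $T$ is not explicit. It does not say that the energy is dissipated in time $T$, only that the body no longer carries the wobble.

The mechanism is the continuous spectrum of inertial waves, and the proof has three steps. First, we show that \eqref{damp} holds for every $\eps$ if and only if no periodic mode of the inviscid linearized system is visible in the motion of the body. This rests on the RAGE theorem, whose use in flows with small diffusion is familiar from \cite{CKRZ}. Second, we show that a gap in the spectrum of the waves excited by the body forces the wall of the cavity to be real-analytic somewhere near its top. This is the heart of the matter, and it needs no information on the reflection of rays. Third, we show that in the absence of gaps a generic inertia tensor leaves no mode that moves the body. Here we adapt the argument of Gordon \cite{Go1,Go2} and del Rio, Makarov and Simon \cite{DMS} to a rank two perturbation with real symmetric coupling.

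Resonance between a top and the inertial modes of its liquid goes back to Sobolev \cite{So} and Stewartson \cite{St}. Viscosity-independent dissipation by wave attractors was derived asymptotically, for linear forced problems, by Ogilvie \cite{Og}. Wall topography was proposed as a source of nutation damping in \cite{LM}. Rigorous spectral results on such waves include \cite{Ra,CS,DWZ,JW} for two-dimensional problems and \cite{CV} for ellipsoids. They are linear, and the motion of the container is prescribed. We know of no earlier damping estimate for the coupled system that is uniform in $\nu$.

\section{Notation and Preparatory Results}

Fix $k\in\{2,3,\dots,\infty\}$. A \emph{cavity} is a bounded domain $\cav\subset\R^3$ of class $C^k$. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\cav)$. Let $H=H(\cav)$ be the orthogonal complement of the gradients, and $P$ the orthogonal projection onto $H$. The space $\mathcal D$ of smooth, compactly supported solenoidal fields is dense in $H$. Real spaces are complexified when eigenvalues are discussed, and scalar products are linear in the first argument.

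Given a unit vector $e$, we choose axes with $e_3=e$ and write $x=(x_h,x_3)$. Vectors orthogonal to $e$ are called horizontal and are identified with elements of $\R^2$ or $\C^2$. We set
\[
g\xi:=P(\xi\times x),\qquad g^*v=\int_\cav x\times v,\qquad Sv:=2iP(e\times v),\qquad \sigma\zeta:=-i\,e\times\zeta ,
\]
for $\xi\in\C^3$, $v\in H$ and $\zeta\in\C^2$. The operator $S$ is self-adjoint with $\|S\|\le2$, and $\sigma$ is Hermitian with eigenvalues $\pm1$. We shall use the elementary facts
\begin{equation}\label{facts}
\curl g\xi=2\xi,\qquad \curl(e\times v)=-\partial_3v\ \ (v\in H),\qquad Pf=g\xi\ \text{ if $f$ is affine and }\curl f=2\xi .
\end{equation}

The next four lemmas are proved in the Appendix. The first is a form of the RAGE theorem \cite{RS}.

\begin{lemma}\label{rage}
Let $L$ be a bounded skew-adjoint operator on a Hilbert space. Let $\mathcal B$ be a bounded operator of finite rank that vanishes on every eigenvector of $L$. Then
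\[
\lim_{T\to\infty}\ \sup_{\|X\|\le1}\frac1T\int_0^T|\mathcal Be^{tL}X|^2dt=0 .
\]
\end{lemma}

The second is in the spirit of Hartogs' theorem. The third is an elementary case of the continuation of analytic solutions in hyperbolic directions \cite{BS}.

\begin{lemma}\label{analytic}
Let $\lambda\mapsto u_\lambda\in L^2(\cav)$ be holomorphic near $\lambda_0\in\R$, with $\lambda^2\Delta u_\lambda=4\partial_3^2u_\lambda$ in $\cav$. Then $u_{\lambda_0}$ is real-analytic in $\cav$.
\end{lemma}

\begin{lemma}\label{extend}
Let $h$ be of class $C^1$ near $0\in\R^2$, with $h(0)=0$ and $\nabla h(0)=0$. Suppose that, near the origin, $u$ is real-analytic in $\{x_3<h(x_h)\}$ and solves $\partial_3^2u=c^2(\partial_1^2+\partial_2^2)u$ there, with $c>0$. Then $u$ extends to a real-analytic function in a neighborhood of the origin.
\end{lemma}

\begin{lemma}\label{gordon}
Let $G,N$ be bounded self-adjoint operators on a separable Hilbert space, with $\ker(G-\lambda N)=\{0\}$ for all but countably many real $\lambda$. Let $\phi$ be a bounded operator from that space into $\C^n$, $n\in\{1,2\}$. Let $U$ be an open set of invertible real symmetric $n\times n$ matrices such that $N_K:=N+\phi^*K^{-1}\phi$ is positive definite for $K\in U$. Suppose that the problem
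\begin{equation}\label{pencil}
G\mathsf x=\lambda N_K\mathsf x,\qquad 0<|\lambda|\le2,\qquad \phi\mathsf x\ne0
\end{equation}
has a solution for all $K$ in a non-meager subset of $U$. Then there is an open interval $J\subset(-2,2)\setminus\{0\}$ such that $\phi^*(\C^n)\subset\Ran(G-\lambda N)$ for all but countably many $\lambda\in J$.
\end{lemma}

\section{Formulation of the Problem and Preliminary Considerations}

We take the density of the liquid equal to $1$ and work in a frame attached to the body. Let $v$ be the relative velocity of the liquid and $I$ the central inertia tensor of the whole system. The equations of motion are \cite[\S3]{GMZ}
\begin{equation}\label{eqs}
\begin{gathered}
\partial_tv+v\cdot\nabla v+\dot\omega\times x+2\omega\times v=\nu\Delta v-\nabla p,\qquad \Div v=0\quad\text{in }\cav,\\
\dot M=M\times\omega,\qquad M=I\omega+g^*v .
\end{gathered}
\end{equation}
On $\partial\cav$ we require $v=0$ if $\nu>0$, and $v$ tangent if $\nu=0$. The energy is
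\[
\mathcal E=\tfrac12\big(\|v\|_2^2-g^*v\cdot I^{-1}g^*v+M\cdot I^{-1}M\big).
\]
The tensor $I-g^*g$ is positive definite for every physical system \cite[\S3]{GMZ}.

\begin{definition}
A \emph{system} is a pair $\sys=(\cav,I)$, where $\cav$ is a cavity and $I$ is a real symmetric tensor with $I-g^*g>0$ and eigenvalues $A\le B<C$. We denote by $e$ a unit eigenvector for $C$, the \emph{major axis}. The systems close to $\sys$ are the pairs $(\Phi(\cav),I')$ with $I'$ close to $I$ and $\Phi$ a diffeomorphism of $\R^3$ close to the identity in $C^k$.
\end{definition}

The magnitude of $M$ is conserved. If $|M|=C\omega_0>0$, a change of the unit of time gives
\begin{equation}\label{norm}
|M|=C
\end{equation}
and replaces $\nu$ by $\nu/\omega_0$. We assume \eqref{norm} throughout. Small $\nu$ thus also stands for fast rotation at fixed viscosity.

The tensor $D:=I^{-1}-C^{-1}$ is positive definite on horizontal vectors. On $\HH:=H\times\R^2$, with elements $X=(v,\alpha)$ and $Y=(\psi,\beta)$, we use the scalar product
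\[
\langle X,Y\rangle:=(v,\psi)-I^{-1}g^*v\cdot g^*\psi+D\alpha\cdot\beta ,
\]
which is equivalent to the standard one. We also put
\[
w(X):=I^{-1}(\alpha-g^*v),\qquad z(X):=w(X)-\alpha/C=D\alpha-I^{-1}g^*v .
\]
To a state $(v,M)$ we associate $X=(v,M_h)$. Then
\begin{equation}\label{state}
\|X\|^2=2\mathcal E-C,\qquad \omega=\frac{M_3}{C}\,e+w(X)=\frac MC+z(X).
\end{equation}
Finally, we define a bounded skew-adjoint operator $L$ on $\HH$ by
\begin{equation}\label{L}
\langle LX,Y\rangle=-2(e\times v,\psi)+C\,\big(e\times z(X)\big)\cdot z(Y).
\end{equation}
We shall see that $L$ is the inviscid linearization of \eqref{eqs} at the rotation $\omega=e$.

\begin{definition}
A \emph{mode} of frequency $\lambda\in\R\setminus\{0\}$ is an $X\neq0$ with $LX=i\lambda X$. It is \emph{visible} if $w(X)\ne0$ or $z_h(X)\ne0$. We denote by $\mathfrak S$ the interior of the set of systems with $\|L\|\le2$.
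\end{definition}

It is convenient to use $\mathsf x=(v,z_h)\in H\oplus\C^2$ as coordinates on $\HH$. Let $I_h$ be the horizontal block of $I$, and set
\[
K:=C-I_h,\qquad Q:=1-C^{-1}(\,\cdot\,,ge)\,ge,\qquad \phi\mathsf x:=Cz_h+(g^*v)_h .
\]
From $\alpha=Iw+g^*v$ we get $\phi\mathsf x=Kw_h$ and $w_3=-(v,ge)/C$. Moreover,
\[
\|X\|^2=(Qv,v)-C|z_h|^2+Kw_h\cdot\bar w_h ,
\]
because both sides equal $(Qv,v)+2\re(\alpha\cdot\bar w_h)-I_hw_h\cdot\bar w_h-|\alpha|^2/C$. Hence, in these coordinates,
\begin{equation}\label{coords}
-iL=N_K^{-1}G,\qquad G:=S\oplus C\sigma,\qquad N_K:=N+\phi^*K^{-1}\phi,\qquad N:=Q\oplus(-C).
\end{equation}
For fixed $\cav$, $e$ and $C$, the tensor $I_h$ enters only through $K$. Since $\phi^*\zeta=(g\zeta,C\zeta)$, the equation $LX=i\lambda X$ reads
\begin{equation}\label{mode}
(S-\lambda Q)v=\lambda\,gw_h,\qquad(\sigma+\lambda)z_h=\lambda w_h .
\end{equation}
The first of these is equivalent to $(S-\lambda)v=\lambda\,gw$. In particular,
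\begin{equation}\label{ker}
\ker L=\{X:\ Sv=0,\ z_h=0\}.
\end{equation}

\begin{lemma}\label{cont}
The spaces $\HH$ of nearby systems can be identified in such a way that the scalar product, $L$, $w$ and $z$ depend continuously on the system in operator norm.
\end{lemma}

\begin{proof}
The Piola transform $V\mapsto v=(\nabla\Phi\,V/\det\nabla\Phi)\circ\Phi^{-1}$ maps $H(\cav)$ isomorphically onto $H(\Phi(\cav))$, because $(v,\nabla q)=(V,\nabla(q\circ\Phi))$. A rotation close to the identity takes the new major axis back to $e$. After these substitutions, the integrals defining $(v,\psi)$, $(e\times v,\psi)$ and $g^*v$ are taken over $\cav$. Their coefficients converge uniformly as $\Phi\to\mathrm{id}$ in $C^1$ and $I'\to I$.
\end{proof}

\begin{lemma}\label{fast}
If $\|L\|>2$, there is a visible mode. If
\begin{equation}\label{light}
A>\frac C3+4j,\qquad j:=\int_\cav|x_h|^2 ,
\end{equation}
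then $\sys\in\mathfrak S$.
\end{lemma}

\begin{proof}
For $|\lambda|>2$, the operator $G-\lambda N_K$ is a finite rank perturbation of an invertible one. So the spectrum of $-iL$ outside $[-2,2]$ consists of eigenvalues. If $\|L\|>2$ there is therefore a mode with $|\lambda|>2$, and by conjugation we may take $\lambda>2$. It has $w\ne0$, since otherwise \eqref{mode} gives $v=0$ and $z_h=0$.

We show that such a mode contradicts \eqref{light}, which is an open condition. By \eqref{mode}, $\alpha=C(w_h-z_h)=C\sigma(\sigma+\lambda)^{-1}w_h$. Hence
\begin{equation}\label{f1}
Iw\cdot\bar w+(v,gw)=\alpha\cdot\bar w_h\le\tfrac13C|w_h|^2 .
\end{equation}
The field $f:=2(w_h\times x)_3\,e+w_3(x_1+ix_2)(i,1,0)$ has curl $2w$, so $Pf=gw$. The Hermitian matrix $\Lambda:=\lambda-2ie\times$ is positive definite. It acts on the two summands of $f$ as multiplication by $\lambda$ and by $\lambda+2$. Since $(\Lambda v,v)=-\lambda(gw,v)=-\lambda(f,v)$, the Schwarz inequality gives
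\[
-(gw,v)\le\lambda(\Lambda^{-1}f,f)\le\|f\|_2^2\le4j|w_h|^2+2j|w_3|^2 .
\]
With \eqref{f1} this yields $(A-C/3-4j)|w_h|^2+(C-2j)|w_3|^2\le0$. Under \eqref{light} we obtain $w=0$, a contradiction.
\end{proof}

\section{Weak Solutions and their Behavior at Small Viscosity}

\begin{definition}\label{weak}
Let $\nu\ge0$. A \emph{weak solution} is a pair $(v,M)$, with $v:[0,\infty)\to H$ weakly continuous, $M\in C^1([0,\infty))$ and $\omega:=I^{-1}(M-g^*v)$, such that:
\begin{itemize}
\item[(i)] for every $\psi\in\mathcal D$, in the sense of distributions in $t$,
\[
\frac d{dt}(v+g\omega,\psi)=(v\otimes v,\nabla\psi)+\nu(v,\Delta\psi)-2(\omega\times v,\psi);
\]
\item[(ii)] $\dot M=M\times\omega$;
\item[(iii)] $\mathcal E(t)\le\mathcal E(0)$ for all $t\ge0$.
\end{itemize}
\end{definition}

For $\nu>0$ and any data in $H\times\R^3$ there is a Leray--Hopf solution \cite[\S4]{GMZ}, and it is a weak solution in this sense. For $\nu=0$ the definition includes all weak solutions of the Euler equations whose energy does not exceed its initial value. By \eqref{state}, $\|X(t)\|\le a:=\|X(0)\|$ for all $t$.

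\begin{definition}
A system is \emph{$\eps$-damped} if there are $T,\delta>0$ such that \eqref{damp} holds for all $\nu\in[0,\delta]$ and all weak solutions with $|M|=C$ and $a\le\delta$.
\end{definition}

\begin{lemma}\label{limit}
Let $(v_n,M_n)$ be weak solutions of a fixed system, with viscosities $\nu_n\to0$ and $0<a_n\to0$. Let $t_n\ge0$ be arbitrary. Along a subsequence, the sign $\pm$ of $M_n\cdot e$ is constant, $X_n(t_n)/a_n$ converges weakly to some $X_0$ with $\|X_0\|\le1$, and
\[
\frac{\omega_n(t_n+t)\mp e}{a_n}\to w(e^{\pm tL}X_0),\qquad
\frac{|M_n\times\omega_n|(t_n+t)}{Ca_n}\to|z_h(e^{\pm tL}X_0)|
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$.
\end{lemma}

\begin{proof}
At all times $|M_{n,h}|=O(a_n)$. By \eqref{norm} and continuity, $M_n\cdot e=\pm C+O(a_n^2)$ with a sign independent of $t$. Let $Y=(\psi,\beta)\in\mathcal D\times\R^2$. The definitions give $\langle X,Y\rangle=(v+g\omega,\psi)+M\cdot z(Y)$, and \eqref{state} gives $M\times\omega=M\times z(X)$. Therefore
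\begin{align*}
\frac d{dt}\langle X_n,Y\rangle&=(v_n\otimes v_n,\nabla\psi)+\nu_n(v_n,\Delta\psi)-2(\omega_n\times v_n,\psi)+\big(M_n\times z(X_n)\big)\cdot z(Y)\\
&=\pm\langle LX_n,Y\rangle+O(a_n^2+\nu_na_n),
\end{align*}
where the constant depends on $Y$ but not on $t$ or $n$.

Such $Y$ are dense in $\HH$. By the Ascoli--Arzel\`a theorem, a subsequence of $X_n(t_n+\cdot)/a_n$ converges in the weak topology of $\HH$, locally uniformly in time. The limit solves $\dot X=\pm LX$ weakly. As $L$ is bounded, it equals $e^{\pm tL}X_0$. The maps $w$ and $z$ have finite rank, so \eqref{state} gives the stated limits.
\end{proof}

We now set
\[
\mathcal BX:=\big(z_h(X),w(LX)\big),\qquad\Gamma(T):=\sup_{\|X\|\le1}\frac1T\int_0^T|\mathcal Be^{tL}X|^2dt .
\]
Since $e^{TL}$ is unitary, $\Gamma(T)$ is unchanged when $L$ is replaced by $-L$.

\begin{proposition}\label{crit}
\begin{itemize}
\item[(i)] If $\Gamma(T)<\eps/4$ for some $T\ge2$, the system is $\eps$-damped.
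\item[(ii)] If there is no visible mode, then $\Gamma(T)\to0$ as $T\to\infty$.
\item[(iii)] If there is a visible mode, the system is not $\eps$-damped for small $\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
For $X(t)=e^{\pm tL}X_0$, let
\[
d_0(t)^2:=|z_h(X(t))|^2+\max_{0\le\tau\le1}|w(X(t+\tau))-w(X(t))|^2 .
\]
In the situation of Lemma \ref{limit}, $d_n(t_n+\cdot)/a_n\to d_0$ locally uniformly.

(i) The maximum above is at most $\int_t^{t+1}|w(LX(s))|^2ds$. Hence, for $\|X_0\|\le1$,
\[
\frac1{T-1}\int_0^{T-1}d_0^2\le\frac{T}{T-1}\,\Gamma(T)<\frac\eps2 .
\]
We claim that, for some $\delta>0$, the mean of $d^2$ over every interval of length $T-1$ is at most $\eps a^2/2$ whenever $a,\nu\le\delta$. Otherwise there would be a sequence of solutions and of intervals $[t_n,t_n+T-1]$ as in Lemma \ref{limit}, and its limit would violate the last inequality. An interval of length $T'\ge T$ is covered by at most $2T'/(T-1)$ intervals of length $T-1$. This proves \eqref{damp}.

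(ii) The operator $\mathcal B$ vanishes on $\ker L$ by \eqref{ker}, and on all modes by assumption. Apply Lemma \ref{rage}.

(iii) Let $X_1$ be a visible mode, normalized so that $X_0:=\re X_1$ has norm $1$. For $X(t)=e^{tL}X_0=\re(e^{i\lambda t}X_1)$, the function $d_0^2$ is continuous, periodic and not identically zero. Let $c>0$ be its mean. Take Leray--Hopf solutions with $\nu_n=1/n$, $X_n(0)=X_0/n$, $|M_n|=C$ and $M_n\cdot e>0$. If $T'$ is any multiple of the period, the mean of $d_n^2/a_n^2$ over $[0,T']$ tends to $c$. So the system is not $\eps$-damped when $\eps<c$.
\end{proof}

\section{Absence of Spectral Gaps}

In this section $\cav$ and $e$ are fixed, and we make the following assumption.

\medskip\noindent
(N) \emph{There is a point $x_0\in\partial\cav$ with outer normal $e$, near which $\partial\cav$ is a graph $\Sigma=\{x_3=h(x_h)\}$ with $h$ not real-analytic on any open disk.}

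\medskip
Since $g$ does not depend on the origin, we take $x_0=0$. We first record a consequence of (N).

\begin{lemma}\label{tangent}
Let $v$ be a complex vector field that is real-analytic in a ball about $x_0$ and tangent to $\Sigma$. Then $v\times\bar v\equiv0$ near $x_0$.
\end{lemma}

\begin{proof}
Let $m:=\re v\times\im v$. Suppose $m(y)\ne0$ at a point $y\in\Sigma$. Then $m$ is normal to $\Sigma$ near $y$, so
\[
\nabla h(x_h)=-(m_h/m_3)(x_h,h(x_h)).
\]
Along the segment from $y_h$ to $y_h+\zeta$, this is an analytic ordinary differential equation that depends analytically on $\zeta$. Hence $h$ is analytic near $y_h$, contrary to (N). Thus $m=0$ on $\Sigma$ near $x_0$.

Suppose that a component of $m$ is not identically zero. Then one of its derivatives is nonzero at $x_0$. Consider a derivative of least order that does not vanish identically on $\Sigma$ near $x_0$. It provides a real-analytic function $F$ with $F=0$ on $\Sigma$ and $\nabla F(y)\ne0$ at some $y\in\Sigma$. Since $\nabla F(y)$ is normal to $\Sigma$, we have $\partial_3F(y)\ne0$. By the implicit function theorem $h$ is analytic near $y_h$, which again contradicts (N).
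\end{proof}

\begin{proposition}\label{gap}
Assume {\rm(N)}. Let $Q=1-\kappa(\,\cdot\,,ge)\,ge$ be positive definite, with $\kappa\ge0$, and let $\xi\in\C^3$. Suppose that $g\xi\in\Ran(S-\lambda Q)$ for all but countably many $\lambda$ in an open interval $J\subset(-2,2)\setminus\{0\}$. Then $u:=Q^{-1}g\xi$ satisfies
\[
Su=0,\qquad u\times\bar u\equiv0\ \text{ in }\cav .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: there is a gap.} The operator $R:=Q^{-1}S$ is self-adjoint for the scalar product $(Q\,\cdot,\cdot)$. Let $\mu$ be its spectral measure for the vector $u$. The function $F(\lambda):=\int(s-\lambda)^{-2}d\mu(s)$ is lower semicontinuous, and by assumption it is finite at all but countably many points of $J$. By Baire's theorem, $F\le n$ on an open subinterval $J'$, for some $n$. Then $\mu([\lambda-r,\lambda+r])\le nr^2$ for all $\lambda\in J'$ and $r>0$, whence $\mu(J')=0$. The functional calculus thus defines
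\[
v_\lambda:=(R-\lambda)^{-1}u\in H
\]
as a holomorphic function on the connected open set $\C\setminus\operatorname{supp}\mu$, which contains $J'$.

\emph{Step 2: $v_\lambda$ extends across the wall.} We have $(S-\lambda Q)v_\lambda=g\xi$. This means that $(S-\lambda)v_\lambda=g\xi_\lambda$ for some $\xi_\lambda\in\C^3$. Taking the curl and using \eqref{facts}, we find
\[
\lambda\curl v_\lambda+2i\,\partial_3v_\lambda=-2\xi_\lambda .
\]
Applying $\lambda\curl{}-2i\partial_3$ and using $\Div v_\lambda=0$, we obtain $\lambda^2\Delta v_\lambda=4\partial_3^2v_\lambda$.

Let $\lambda\in J'$. By Lemma \ref{analytic}, $v_\lambda$ is real-analytic in $\cav$. It solves the wave equation of Lemma \ref{extend} with $c^2=\lambda^2/(4-\lambda^2)$, so it extends analytically to a ball about $x_0$. Since $v_\lambda\in H$, the extension is tangent to $\Sigma$. By Lemma \ref{tangent} and analytic continuation,
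\begin{equation}\label{par}
v_\lambda\times\bar v_\lambda\equiv0\quad\text{in }\cav,\qquad\lambda\in J'.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{par}, for $\lambda\in J'$,
\[
\int\frac{s\,d\mu(s)}{(s-\lambda)^2}=(Sv_\lambda,v_\lambda)=2i\int_\cav e\cdot(v_\lambda\times\bar v_\lambda)=0 .
\]
The left-hand side is holomorphic in $\C\setminus\operatorname{supp}\mu$, so it vanishes there. Its expansion at infinity gives $\int s^2d\mu=0$, that is, $Su=0$. Hence $v_\lambda=-u/\lambda$, and \eqref{par} gives the second assertion.
\end{proof}

\begin{corollary}\label{nogap}
Under {\rm(N)}, the hypothesis of Proposition \ref{gap} never holds for $\xi=e_1+ie_2$.
\end{corollary}

\begin{proof}
Suppose it does. Then $u=V+iW$ with $V=g(e_1+c_1e)$ and $W=g(e_2+c_2e)$, for some $c_1,c_2\in\R$. By the proposition, $P(e\times V)=P(e\times W)=0$ and $V\times W\equiv0$.

The fields $V$ and $W$ are harmonic, and by \eqref{facts} they satisfy $\partial_3V=\partial_3W=0$. Near $x_0$ they are therefore analytic functions of $x_h$ alone. Their curls, together with tangency at $x_0$, give $V_3=2x_2$ and $W_3=-2x_1$. The relation $V\times W=0$ then yields $x_2W_h=-x_1V_h$. Hence $V_h=x_2Z$ and $W_h=-x_1Z$ for an analytic horizontal field $Z(x_h)$.

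Put $q:=\Div Z$. The equations $\Div V=\Div W=0$ say that $Z=-q\,x_h$. Taking the divergence, we get $3q+x_h\cdot\nabla q=0$, and the Taylor series of $q$ shows that $q=0$. So $V=2x_2e$ near $x_0$. This field is not tangent to the graph $\Sigma$, a contradiction.
\end{proof}

\section{Generic Absence of Visible Modes}

We first remove the modes with $w\ne0$ by varying the inertia tensor.

\begin{proposition}\label{inertia}
Let $(\cav,I)$ be a system that satisfies {\rm(N)} with respect to its major axis $e$. Arbitrarily close to $I$ there are tensors, with the same major axis, for which every mode with $|\lambda|\le2$ has $w=0$.
\end{proposition}

\begin{proof}
\emph{Choice of $C$.} By \eqref{mode}, a mode with $|\lambda|\le2$, $w_h=0$ and $w_3\ne0$ gives a solution of
\begin{equation}\label{libr}
Sv=\lambda\big(v-C^{-1}(v,ge)\,ge\big),\qquad0<|\lambda|\le2,\qquad(v,ge)\ne0 .
\end{equation}
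This problem does not involve $I_h$. It has the form \eqref{pencil} on $H$, with $n=1$, $G=S$, $N=1$, $\phi v=(v,ge)$, and with $K=-C$ in the range $C>\|ge\|_2^2$. Suppose it is solvable for a non-meager set of $C$. Then Lemma \ref{gordon} and Proposition \ref{gap}, with $\kappa=0$ and $\xi=e$, give $S\,ge=0$. Multiplying \eqref{libr} by $ge$, we obtain
\[
\lambda\,(v,ge)\big(1-\|ge\|_2^2/C\big)=0,
\]
which is impossible. We can therefore change $C$ slightly so that \eqref{libr} has no solution.

\emph{Choice of $I_h$.} Keep this value of $C$. By \eqref{coords}, a mode with $|\lambda|\le2$ and $w_h\ne0$ is a solution of \eqref{pencil} with $n=2$ and $K=C-I_h$. Here
\[
G-\lambda N=(S-\lambda Q)\oplus C(\sigma+\lambda).
\]
This operator is injective for all but countably many $\lambda$, because $Q^{-1}S$ is self-adjoint on a separable space. Suppose such modes exist for a non-meager set of admissible $I_h$. Then Lemma \ref{gordon} gives $g(e_1+ie_2)\in\Ran(S-\lambda Q)$ for all but countably many $\lambda$ in an interval $J\subset(-2,2)\setminus\{0\}$. This contradicts Corollary \ref{nogap}. A small change of $I_h$ thus removes these modes too.
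\end{proof}

A visible mode with $w=0$ has $\alpha=-Cz_h\ne0$. By \eqref{mode}, it satisfies
\begin{equation}\label{spinover}
\lambda=\pm1,\qquad Sv=\lambda v,\qquad(g^*v)_h\ne0 .
\end{equation}
These conditions do not involve $I$. Such modes are removed by stretching the cavity.

\begin{lemma}\label{stretch}
Let $\cav_s:=\{(x_h,sx_3):x\in\cav\}$. For all but countably many $s>0$, problem \eqref{spinover} has no solution in $H(\cav_s)$.
\end{lemma}

\begin{proof}
By conjugation we may take $\lambda=1$. For horizontal $\xi$ we have $g\xi=P(2(\xi\times x)_3e)$, so a solution has $v_3\not\equiv0$. Let $V\in H(\cav)$ be its Piola pull-back, so that $v=(V_h/s,V_3)$ at corresponding points. The equation $Sv=v$ becomes
\[
(SV,\Psi)-(V_h,\Psi_h)=s^2(V_3,\Psi_3)\qquad\text{for all }\Psi\in H(\cav).
\]
The left-hand side is a Hermitian form independent of $s$. So the nonzero functions $V_3$ that belong to different values of $s$ are orthogonal in $L^2(\cav)$, and there are at most countably many such values.
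\end{proof}

\begin{proposition}\label{dense}
The systems with no visible mode are dense in $\mathfrak S$.
\end{proposition}

\begin{proof}
Let $(\cav,I)\in\mathfrak S$, and let $x_0$ maximize $x\cdot e$ on $\overline\cav$. Near $x_0$, the wall is the graph of a function $h$ whose gradient vanishes at $(x_0)_h$. Choose a nowhere analytic $b\in C^\infty(\R^2)$ whose gradient vanishes at the same point, and a cut-off function $\chi$ equal to $1$ near $x_0$. For small $t$, the diffeomorphism
\begin{equation}\label{bump}
\Phi_t(x):=x+t\,\chi(x)\,b(x_h)\,e
\end{equation}
replaces $h$ locally by $h+tb$. On any given disk, $h+tb$ is analytic for at most one $t$. Using a countable base of disks, we see that $\Phi_t(\cav)$ satisfies (N) for all but countably many small $t$.

Fix such a $t$. Next stretch the cavity slightly as in Lemma \ref{stretch}, which preserves (N). Finally change $I$ as in Proposition \ref{inertia}. The resulting system is as close to $(\cav,I)$ as we wish. It therefore lies in $\mathfrak S$, and all its frequencies satisfy $|\lambda|\le2$. Every mode has $w=0$, and \eqref{spinover} has no solution. So no mode is visible.
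\end{proof}

\section{Viscosity-Independent Damping and Main Result}

\begin{theorem}\label{main}
The following statements hold.
\begin{itemize}
\item[(a)] A system is $\eps$-damped for every $\eps>0$ if and only if it has no visible mode.
\item[(b)] For each $\eps>0$ there is an open dense subset $\mathfrak U_\eps$ of $\mathfrak S$ with the following property. For every system in $\mathfrak U_\eps$ there are $T,\delta>0$ such that, whenever $0\le\nu\le\delta$, every weak solution with $|M|=C$ and $2\mathcal E(0)-C\le\delta^2$ satisfies
\[
\frac1{T'}\int_t^{t+T'}d(s)^2\,ds\le\eps\,\big(2\mathcal E(0)-C\big)\qquad\text{for all }t\ge0,\ T'\ge T .
\]
The systems that are $\eps$-damped for every $\eps$ form a dense $G_\delta$ subset of $\mathfrak S$. The class $\mathfrak S$ contains all systems satisfying \eqref{light}.
\item[(c)] If the cavity is an ellipsoid, or if $\|L\|>2$, the system is not $\eps$-damped for small $\eps$.
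\end{itemize}
\end{theorem}

\begin{proof}
Statement (a) follows from Proposition \ref{crit}.

For (b), let $\mathfrak U_\eps$ be the set of systems in $\mathfrak S$ with $\Gamma(T)<\eps/4$ for some $T\ge2$. It is open by Lemma \ref{cont}, and its elements are $\eps$-damped by Proposition \ref{crit}(i). By Proposition \ref{crit}(ii) it contains every system of $\mathfrak S$ with no visible mode, so it is dense by Proposition \ref{dense}. By (a), these systems make up exactly $\bigcap_n\mathfrak U_{1/n}$. The last assertion of (b) is in Lemma \ref{fast}.

For (c) we must find a visible mode. If $\|L\|>2$, Lemma \ref{fast} provides one. Let $\cav=\{x\cdot Ex<1\}$, with $E$ symmetric and positive definite. We use Poincar\'e's linear flows \cite{Po}. The fields $E^{-1}(\xi\times x)$, $\xi\in\C^3$, belong to $H$. The curl is injective on this three-dimensional space, because a curl-free linear field is a gradient. By \eqref{facts}, the space coincides with $g(\C^3)$ and is invariant under $S$.

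By \eqref{coords}, the finite-dimensional space $g(\C^3)\oplus\C^2$ is then invariant under $L$. It is thus spanned by eigenvectors. The functional $z_h$ is not identically zero on it, and vanishes on $\ker L$. Hence some mode has $z_h\ne0$.
\end{proof}

\begin{remark}
The set $\{\|L\|>2\}$ is open, and its union with $\mathfrak S$ is open and dense in the space of all systems. The theorem therefore gives a complete generic alternative. Either the system has a frequency above the range $[-2,2]$ of inertial waves, and the damping is not uniform in $\nu$, or the wobble is damped in a time independent of $\nu$.
\end{remark}

\begin{remark}
Leray--Hopf solutions satisfy the energy inequality from almost every initial time \cite[\S4]{GMZ}, so the theorem can be restarted at such times. For $\nu\le\delta$ it thus governs the last stage of every solution, with data of any size, that converges to a rotation about the major axis.
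\end{remark}

\begin{remark}
We do not know whether the exceptional inertia tensors can have positive Lebesgue measure for a cavity satisfying (N). Nor do we know which real-analytic cavities, besides ellipsoids, have a visible mode for an open set of tensors in $\mathfrak S$.
\end{remark}

\section{On the Relaxation Time}

We return to the time $t_c$ of \cite[\S9.1]{GMZ}. As there, the liquid is initially at rest relative to the body. Let $\nu>0$, $v(0)=0$, and let $\omega(0)\ne e$ be close to $e$. By \cite[\S7]{GMZ} and \cite{Ga}, every Leray--Hopf solution has $\|v(t)\|_2\to0$, and $\omega(t)$ converges to an eigenvector of $I$. Since $|M|=C$ and $M_h$ stays small, the limit is $e$. Accordingly,
\[
t_c:=\inf\big\{t>0:\ |\omega(t)-e|<\tfrac1{10}|\omega(0)-e|\big\}.
\]

\begin{theorem}\label{tc}
Let $\sys_0\in\mathfrak S$ have a cavity of the form $\{|x_3-c|<h(x_h)\}$, with $x_3$ along the major axis; for instance, a ball. Every neighborhood of $\sys_0$ contains a non-empty open set of systems with the following property. There are $T,\delta>0$ such that
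\[
t_c\le T
\]
for all $\nu\in(0,\delta]$ and all Leray--Hopf solutions with $|M|=C$, $v(0)=0$ and $0<|\omega(0)-e|\le\delta$.
\end{theorem}

\begin{proof}
Take $c=0$. Apply \eqref{bump} with $\chi$ odd in $x_3$. The new cavity has the same form and satisfies (N). Then change $I$ as in Proposition \ref{inertia}, so that all modes have $w=0$.

Let $\rho:=\operatorname{diag}(1,1,-1)$. The map $(v,\alpha)\mapsto(\rho\,v\circ\rho,-\alpha)$ multiplies $g^*v$, $w$ and $z$ by $-\rho$. It is therefore an isometry of $\HH$ that commutes with $L$. Let $\HH_-$ be the subspace on which it equals $-1$. This subspace is invariant under $L$ and contains all vectors $(0,\alpha)$.

We claim that $L$ is injective on $\HH_-$. Let $X\in\HH_-\cap\ker L$. By \eqref{ker} and \eqref{facts}, $\partial_3v=0$, so $v$ depends only on $x_h$. As $v_h$ is odd in $x_3$, it vanishes. Orthogonality of $v$ to $\nabla(x_3q(x_h))$ for all smooth $q$ then gives $v_3=0$. Finally $D\alpha=z_h=0$, and the claim follows.

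Thus $w$ vanishes on every eigenvector of $L$ in $\HH_-$. Since $w(0,\alpha)=I^{-1}\alpha$, Lemma \ref{rage} provides $T$ such that
\begin{equation}\label{open}
\frac1T\int_0^T|w(e^{tL}X_0)|^2dt<\frac1{100}|w(X_0)|^2\qquad\text{for all }X_0=(0,\alpha)\ne0 .
\end{equation}
By Lemma \ref{cont}, \eqref{open} persists for all nearby systems, symmetric or not.

Fix one of them, and suppose that no $\delta$ works. Then there are solutions with $\nu_n\to0$, $v_n(0)=0$ and $\omega_n(0)\to e$, for which
\[
|\omega_n(t)-e|\ge\tfrac1{10}|\omega_n(0)-e|>0\qquad\text{on }[0,T].
\]
Apply Lemma \ref{limit} with $t_n=0$. The vectors $X_n(0)/a_n$ lie in $\{0\}\times\R^2$, so their limit $X_0$ has norm $1$. We obtain $|w(e^{tL}X_0)|\ge\frac1{10}|w(X_0)|$ on $[0,T]$, which contradicts \eqref{open}.
\end{proof}

\begin{remark}
In particular, no law $t_c\sim\nu^{-p}$ with $p>0$ can hold as $\nu\to0$ for all systems and data. The behavior of $t_c$ for a large initial wobble remains open.
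\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

\noindent\textbf{Proof of Lemma \ref{rage}.}
Each component of $\mathcal B$ has the form $\langle\cdot,b\rangle$, with $b$ orthogonal to all eigenvectors. Its contribution to the time average is $\langle R_TX,X\rangle$, where
\[
R_T:=\frac1T\int_0^T\langle\,\cdot\,,e^{-tL}b\rangle\,e^{-tL}b\,dt .
\]
The square of the Hilbert--Schmidt norm of $R_T$ equals $T^{-2}\int_0^T\!\int_0^T|\langle e^{(t-s)L}b,b\rangle|^2ds\,dt$. It tends to zero by Wiener's theorem, because the spectral measure of $b$ has no atoms. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{analytic}.}
Let $u_\lambda$ be holomorphic near the closed disk $|\lambda-\lambda_0|\le r_0$. For non-real $\lambda$ in this disk, put $\eta:=|\im\lambda|^2$ and $P_\lambda:=\lambda^2\Delta-4\partial_3^2$. The symbol of $P_\lambda$ has modulus
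\[
\big|\lambda|\xi|-2\xi_3\big|\,\big|\lambda|\xi|+2\xi_3\big|\ge\eta|\xi|^2 .
\]
The constants below are independent of $\lambda$ and of the order of differentiation.

Let $P_\lambda u=0$ in the unit ball $B_1$, and let $\chi$ be a cut-off function. Then $P_\lambda(\chi u)=\Div F+f$, with $F,f$ supported in $B_1$ and $|F|+|f|\le c|u|$. The Fourier transform gives $\|\chi u\|_{W^{1,2}}\le c\eta^{-1}\|u\|_{L^2(B_1)}$. Using this three times on nested balls, and then the Sobolev embedding, we obtain
\[
|u(0)|+|\nabla u(0)|\le c\eta^{-3}\|u\|_{L^2(B_1)} .
\]
By scaling, $|\nabla u(x)|\le c\eta^{-3}r^{-1}\sup_{B_r(x)}|u|$ for solutions in $B_r(x)$. Apply this $m$ times, with radii proportional to $1/m$. For $x$ in a compact subset of $\cav$ and $|\beta|=m\ge1$, it follows that
\begin{equation}\label{A1}
|\partial^\beta u_\lambda(x)|\le\big(c\,|\im\lambda|^{-6}\big)^{m+1}m^m .
\end{equation}

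Let $u^\tau_\lambda$ be the mollification of $u_\lambda$ in $x$, at a small scale $\tau$. It satisfies \eqref{A1} uniformly in $\tau$, and $\partial^\beta u^\tau_\lambda(x)$ is holomorphic in $\lambda$ on the whole disk. The logarithm of its modulus is subharmonic, and $\log|\im\lambda|$ is integrable on the circle $|\lambda-\lambda_0|=r_0$. The mean value inequality therefore gives
\[
|\partial^\beta u^\tau_{\lambda_0}(x)|\le c_1^{m+1}m^m .
\]
Letting $\tau\to0$, we conclude that $u_{\lambda_0}$ is real-analytic. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{extend}.}
Put $\ell:=r/(2c)$. For small $r$ we have $|h|<\ell/2$ on $|x_h|\le r$, and $u$ is analytic on $\{|x_h|\le r,\ -\ell\le x_3<h(x_h)\}$. Let $u_0,u_1$ be its Cauchy data on the disk $\{|x_h|\le r,\ x_3=-\ell\}$. With $t:=x_3+\ell$, Poisson's formula
\[
\tilde u:=\partial_t\Big(\frac t{2\pi}\int_{|y|<1}\frac{u_0(x_h+cty)}{\sqrt{1-|y|^2}}\,dy\Big)+\frac t{2\pi}\int_{|y|<1}\frac{u_1(x_h+cty)}{\sqrt{1-|y|^2}}\,dy
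\]
defines a real-analytic solution with the same Cauchy data in the double cone $|x_h|+c|t|<r$. This cone contains the origin. The functions $u$ and $\tilde u$ have the same Taylor series at the interior points of the disk. They therefore agree along every vertical segment that starts on the disk and lies in both domains. So $\tilde u$ extends $u$ near the origin. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{gordon}.}
For a triple $(K,\lambda,\mathsf x)$ put $w:=K^{-1}\phi\mathsf x$. The equation in \eqref{pencil} becomes
\begin{equation}\label{A2}
(G-\lambda N)\mathsf x=\lambda\phi^*w .
\end{equation}
Given two solutions, computing $\langle G\mathsf x,\mathsf x'\rangle$ in two ways yields
\begin{equation}\label{A3}
(\lambda-\lambda')\langle N_K\mathsf x,\mathsf x'\rangle=\lambda'\langle(K-K')w,w'\rangle .
\end{equation}

Each solution of \eqref{pencil} is interior to a box, by which we mean the product of a closed ball in $U$, a compact interval not containing $0$, and a closed ball in the Hilbert space. We take the box so small that $\re\langle N_K\mathsf x,\mathsf x'\rangle$ and $\re\langle w,w'\rangle$ have a positive lower bound for any two triples in it. By separability, countably many boxes cover all solutions. For each box, the set of $K$ admitting a solution in it is closed, by weak compactness. By assumption one of these sets contains an open ball $U'$, with center $K_0$. From now on we consider only solutions in this box.

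By \eqref{A3}, $\lambda$ is determined by $K\in U'$, and $\lambda(K)$ is Lipschitz continuous. Also by \eqref{A3}, $\lambda(K_0-t_0\mathbf 1)\ne\lambda(K_0+t_0\mathbf 1)$ for small $t_0>0$. Let $J$ be an open interval whose closure lies strictly between these two values. Then $J\subset(-2,2)\setminus\{0\}$. By continuity, for every $\lambda\in J$ and every small traceless symmetric $Z$ there is $t$ such that
\[
\lambda(K_0+Z+t\mathbf 1)=\lambda .
\]

Fix $\lambda\in J$ with $\ker(G-\lambda N)=\{0\}$. By \eqref{A2}, it suffices to show that the vectors $w$ of the solutions with this $\lambda$ span $\C^n$. This is clear if $n=1$. Let $n=2$, and suppose they are all multiples of one vector $w_0\ne0$. By \eqref{A2}, $\mathsf x$ is determined linearly by $w$. Since $Kw=\phi\mathsf x$, the vector $Kw_0$ is then the same for all $K$ with $\lambda(K)=\lambda$.

Take $Z=0$ and then two linearly independent values of $Z$. The differences of the corresponding matrices $K$ are two linearly independent real symmetric matrices that annihilate $w_0$. They annihilate its real and imaginary parts, one of which is nonzero. But the real symmetric $2\times2$ matrices that annihilate a given nonzero vector form a space of dimension one. This contradiction completes the proof. \qed

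\end{document}
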